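# A short proof that proximality is a topological invariant of substitution tiling spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barge and Diamond proved that two strong Pisot tiling spaces, with pure discrete spectrum and no cycles of periodic words, are homeomorphic if and only if their spaces of proximal pairs are homeomorphic. They also described the space of proximal pairs by a substitution on balanced pairs. We give a short direct proof that needs no hypothesis on cycles. Its main step is that the average slopes of a homeomorphism over high-order return words lie, after a common rescaling, in one finite set. These slopes approach each other, so they are eventually equal.

## 1. Introduction

Let $\mathcal T_\varphi$ be the tiling space of a primitive aperiodic substitution $\varphi$, and let
$$\mathcal T^P_\varphi=\{(x,x')\in \mathcal T_\varphi\times \mathcal T_\varphi:\ \inf_{t\in\mathbb R} d(x-t,x'-t)=0\}$$
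be its space of proximal pairs. We write $\simeq$ for "is homeomorphic to".

The main theorem of Barge and Diamond [BD, Theorem 4.15] concerns strong Pisot substitutions $\varphi,\psi$ that satisfy a "no cycle condition" and the geometric coincidence condition (GCC). It says that $\mathcal T_\varphi\simeq\mathcal T_\psi$ if and only if $\mathcal T_{\varphi_{EBP}}\simeq\mathcal T_{\psi_{EBP}}$. Here $\varphi_{EBP}$ is the substitution on essential balanced pairs, whose tiling space is their model of $\mathcal T^P_\varphi$. GCC is equivalent to pure discrete spectrum of the flow [BKw, BBK], so the hypothesis can be stated either way.

We prove the theorem in two parts.

**Theorem A.** *Let $\varphi,\psi$ be any primitive aperiodic substitutions. Then $\mathcal T_\varphi\simeq\mathcal T_\psi$ if and only if $\mathcal T^P_\varphi\simeq\mathcal T^P_\psi$. Moreover, if $h:\mathcal T_\varphi\to\mathcal T_\psi$ is a homeomorphism and $x,x'$ are proximal, then $h(x)$ is proximal to a translate of $h(x')$.*

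**Theorem B.** *If $\varphi$ is strong Pisot and satisfies GCC, then $\varphi_{EBP}$ has a finite alphabet and $\mathcal T_{\varphi_{EBP}}\simeq\mathcal T^P_\varphi$.*

Together these give Theorems 4.15 and 4.16 of [BD], without the no cycle condition.

One definition needs care. Since $\varphi_{EBP}$ is not primitive, the usual descriptions of its tiling space can differ by finitely many orbits. We use the eventual range of the inflation, for which the identification with $\mathcal T^P_\varphi$ asserted in [BD] holds. The narrower definition by allowed words, given in [BD, §2], agrees with it for proper substitutions. Read literally for all substitutions, that definition would make both the identification and Theorem 4.15 false. Section 6.1 proves these two claims.

### Previous proofs

The proof in [BD] uses asymptotic composants to choose rewritings of $\varphi$ and $\psi$. A Čech cohomology computation, which needs the no cycle condition, shows that the rewritings are still weakly Pisot. The inverse limit theory of [BJV] then gives a weak equivalence between them, and this is lifted to balanced pairs.

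The best later route known to me is through topological rigidity: homeomorphic substitution tiling spaces have conjugate flows, up to a linear change of time. This is due to Barge and Swanson [BS] in dimension one (see also [BO, §1]), and to Kwapisz [K] for self-similar tilings in any dimension. Rigidity gives the forward implication of Theorem A at once, so it contains the difficulty. Kwapisz's "ironing" method renormalizes the homeomorphism by the two inflations and obtains the conjugacy as a limit. Schmieding and Yang [SY] use that method for substitution subshifts.

### What is new

The main contribution is a short, complete proof of one-dimensional rigidity (Proposition 2). The statement is known, and the idea of averaging over large supertiles is Kwapisz's. The new step is a discreteness argument showing that the averages become *exactly equal at a finite level*. The conjugacy is then given by a one-line formula.

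There is therefore no family of maps to prove equicontinuous, and no limit map whose invertibility or action on orbits has to be recovered. We also use no asymptotic composants, rewritings, inverse limits or cohomology. Step 1 of the proof is a form of the cross-section argument of Parry and Sullivan [PS], and the use of return words is in the spirit of Durand [D].

Theorem A uses only the standard facts in §2. For Theorem B we follow [BD] in cutting proximal pairs at their common vertices. We replace geometric realization by the finiteness of overlaps, an idea from [S1] that we reprove. The proof of the main theorem ends with §5.

## 2. Standard facts

Write $X=\mathcal T_\varphi$. Tiles are labelled closed intervals. Their lengths are the entries of a positive left eigenvector $\omega$ of the substitution matrix $A$, with eigenvalue $\lambda>1$. Inflation and substitution $\Phi:X\to X$ satisfies $\Phi(x-t)=\Phi x-\lambda t$.

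Let $V(x)$ be the set of vertices (tile endpoints) of $x$. Write $x=_r x'$ if $x$ and $x'$ have the same tiles meeting $[-r,r]$. Thus $x=_rx'$ implies $\Phi x=_{\lambda r}\Phi x'$.

The set $X_0=\{x:0\in V(x)\}$ is the substitution subshift. It is a Cantor set, and the classes of the relations $=_r$ form a basis of clopen sets. The shift is $Sx=x-\ell(x)$, where $\ell(x)$ is the least positive vertex of $x$.

We use the following for primitive aperiodic substitutions.

**(F1)** $(X_0,S)$ is minimal and uniquely ergodic [Q], and $X$ is its suspension under $\ell$. Hence the flow is minimal and has no periodic orbit, its orbits are the path components of $X$, and $(x,t)\mapsto x-t$ is a covering map $X_0\times\mathbb R\to X$.

**(F2)** (Recognizability [M, S2].) The map $\Phi$ is a homeomorphism, and there is $\rho>0$ such that $x=_\rho x'$ implies $\Phi^{-1}x=_0\Phi^{-1}x'$.

For $\psi$ we write $Y,Y_0,\Psi,\mu$ in place of $X,X_0,\Phi,\lambda$. Let $\Lambda$ consist of $0$, the finite sums of tile lengths of $Y$, and their negatives. This set is *locally finite*: it meets each bounded interval in a finite set. It contains the difference of any two vertices of a tiling in $Y$.

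**Lemma 1.** *There is $K>0$ such that, for all $y\in Y$, $s\in\mathbb R$ and $m\ge0$,*
$$y=_{K\mu^m}y-s\quad\Longrightarrow\quad s\in\mu^m\Lambda .$$

*Proof.* By (F2) applied to translates, $y=_{\mu r+\rho}y'$ implies $\Psi^{-1}y=_r\Psi^{-1}y'$. Put $K=\rho/(\mu-1)$, so that $K\mu^m\ge\rho(1+\mu+\dots+\mu^{m-1})$. Applying the implication $m$ times gives $z=_0z-\mu^{-m}s$, where $z=\Psi^{-m}y$. So $\mu^{-m}s$ is a difference of two vertices of $z$. ∎

## 3. Straightening a homeomorphism

**Proposition 2.** *Let $h:X\to Y$ be a homeomorphism. There are $c\ne0$ and a homeomorphism $H:X\to Y$ such that, for all $x$ and $t$, the point $H(x)$ lies in the orbit of $h(x)$ and*
$$H(x-t)=H(x)-ct .$$

*Proof.* **Step 1: the average slope.** Partition $X_0$ into finitely many clopen sets, each sent by $h$ into a set evenly covered by $Y_0\times\mathbb R\to Y$. This shows that $h|_{X_0}$ lifts to $Y_0\times\mathbb R$. By homotopy lifting, so does the map $(x,t)\mapsto h(x-t)$ on $X_0\times \mathbb R$. The first coordinate of the lift does not depend on $t$, because $Y_0$ is totally disconnected. Thus
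$$h(x-t)=g(x)-\alpha(x,t)\qquad(x\in X_0,\ t\in\mathbb R),$$
with $g:X_0\to Y_0$ and $\alpha$ continuous.

For $x\in X_0$ and $t\in V(x)$, define $\beta(x,t)\in\Lambda$ by
$$g(x-t)=g(x)-\beta(x,t).$$
The function
$$b(x):=\beta(x,\ell(x))=\alpha(x,\ell(x))-\alpha(Sx,0)$$
is continuous with values in $\Lambda$, so it is locally constant.

Each $\alpha(x,\cdot)$ is injective, hence strictly monotone. Its direction is locally constant in $x$. The direction is also $S$-invariant, since $\alpha(Sx,t)=\alpha(x,t+\ell(x))-b(x)$. By minimality it is the same for all $x$. So, for the invariant probability measure $\nu$ on $X_0$,
$$\int b\,d\nu=\int\big(\alpha(x,\ell(x))-\alpha(x,0)\big)\,d\nu\ne0 .$$

If $x-t=S^jx$, then $t$ and $\beta(x,t)$ are the $j$-th Birkhoff sums of $\ell$ and $b$. Unique ergodicity therefore gives
$$\frac{\beta(x,t)}t\longrightarrow c_0:=\frac{\int b\,d\nu}{\int \ell\,d\nu}\ne0\quad\text{as }|t|\to\infty,\text{ uniformly in }x.\tag{1}$$

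**Step 2: $g$ preserves agreement.** Put $\kappa=|c_0|/2$. We claim that for all large $r$ and all $x,x'\in X_0$,
$$x=_rx'\quad\Longrightarrow\quad g(x)=_{\kappa r}g(x').\tag{2}$$

Let $M=\max|b|$. Choose $r_0$ so that $x=_{r_0}x'$ implies both $b(x)=b(x')$ and $g(x)=_Mg(x')$. Now suppose $x=_rx'$. At every vertex $t$ with $|t|\le r-r_0$ we have $x-t=_{r_0}x'-t$. For these $t$ it follows that $\beta(x,t)=\beta(x',t)$, and that $g(x)$ and $g(x')$ agree on $\beta(x,t)+[-M,M]$.

Consecutive centres $\beta(x,t)$ are at most $M$ apart. By (1), the first and last are $-c_0r+o(r)$ and $c_0r+o(r)$, uniformly in $x$. So for large $r$ these intervals cover $[-\kappa r,\kappa r]$, which proves (2).

**Step 3: the slopes become equal.** Fix a class $C\subset X_0$ of the relation $=_1$. For $x\in C$, let $\tau(x)>0$ be least such that $x-\tau(x)\in C$. By minimality $\tau$ is bounded. Its values are sums of tile lengths, so there are finitely many of them. Hence
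$$D=\bigcup_{x\in C}\tau(x)^{-1}\Lambda$$
is locally finite.

Consider the slopes
$$\sigma_n(x)=\frac{\beta(\Phi^nx,\lambda^n\tau(x))}{\lambda^n\tau(x)}\qquad(x\in C).$$
By (1), $\sigma_n\to c_0$ uniformly on $C$.

For large $n$, choose $m\geq 0$ with $K\mu^m\le\kappa\lambda^n<K\mu^{m+1}$. Put $\theta_n=\lambda^n/\mu^m$, so that $0<\theta_n<K\mu/\kappa$. Since $x=_1x-\tau(x)$, we have
$$\Phi^nx=_{\lambda^n}\Phi^nx-\lambda^n\tau(x).$$
By (2), it follows that
$$g(\Phi^nx)=_{K\mu^m}g(\Phi^nx)-\beta(\Phi^nx,\lambda^n\tau(x)).$$
Lemma 1 gives $\beta(\Phi^nx,\lambda^n\tau(x))\in\mu^m\Lambda$, and therefore
$$\theta_n\sigma_n(x)\in D\qquad\text{for all }x\in C .$$

These numbers are bounded independently of $n$ and $x$, so they lie in one finite subset of $D$. On the other hand,
$$\sup_{x,x'\in C}|\theta_n\sigma_n(x)-\theta_n\sigma_n(x')|\longrightarrow0 .$$
So for large $n$ this supremum is zero. Fix $n$ such that $\sigma_n$ is a constant $c\ne0$.

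**Step 4: the conjugacy.** The compact set $Z=\Phi^nC\subset X_0$ meets every orbit. Consecutive visits of an orbit to $Z$ have the form $\Phi^nx$ and $\Phi^nx-\lambda^n\tau(x)$, with $x\in C$. Adding over consecutive visits, Step 3 gives $g(z-t)=g(z)-ct$ whenever $z$ and $z-t$ both lie in $Z$. Hence
$$H(z-t):=g(z)-ct\qquad(z\in Z,\ t\in\mathbb R)$$
is well defined on $X$ and satisfies $H(x-t)=H(x)-ct$.

The map $(z,t)\mapsto z-t$ from the compact space $Z\times[0,\lambda^n\max\tau]$ onto $X$ is a quotient map, so $H$ is continuous. By construction $H(x)$ lies in the orbit of $h(x)$, so $H$ induces the same bijection between sets of orbits as $h$ does. Since $c\neq0$, it maps each orbit bijectively onto an orbit. Thus $H$ is a continuous bijection of compact metric spaces, and hence a homeomorphism. ∎

## 4. Proof of Theorem A

Let $h:X\to Y$ be a homeomorphism, and take $H$ from Proposition 2. Both $H$ and $H^{-1}$ are uniformly continuous and rescale time linearly, so both preserve proximality. Hence $H\times H$ restricts to a homeomorphism $\mathcal T^P_\varphi\to\mathcal T^P_\psi$. The last assertion of the theorem follows because $H(x)$ and $H(x')$ are translates of $h(x)$ and $h(x')$.

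For the converse we recognize the diagonal $\Delta\simeq X$ topologically:

> $\Delta$ is the intersection of the closures of all path components of $\mathcal T^P_\varphi$.

Indeed, each path component is invariant under the diagonal flow. Its closure meets $\Delta$ by proximality, and so contains $\Delta$ by minimality.

On the other hand, the path component of $(x,x)$ consists of proximal pairs of the form $(x-s,x-t)$. For such a pair, some limit $z$ of translates of $x$ satisfies $z-s=z-t$, so $s=t$. This component therefore lies in the closed set $\Delta$, which proves the description.

Thus any homeomorphism $\mathcal T^P_\varphi\to\mathcal T^P_\psi$ carries diagonal onto diagonal, and $X\simeq Y$. ∎

## 5. Proof of Theorem B

Now let $\varphi$ be *strong Pisot* on $d$ letters: every eigenvalue of $A$ other than the simple eigenvalue $\lambda$ has modulus in $(0,1)$. Then $A$ contracts the hyperplane $\omega^\perp$.

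Let $[u]\in\mathbb Z^d$ count the letters of a word $u$, so that $u$ has geometric length $\langle\omega,[u]\rangle$. Words of equal geometric length have equal letter counts. Indeed, if $k\in\mathbb Z^d\cap\omega^\perp$, then $A^nk\to0$. So $A^nk=0$ for some $n$, and $k=0$.

### Overlaps

An *overlap* is a pair of tiles $(I,J)$ whose interiors meet, taken up to simultaneous translation. An overlap *of* $(x,x')$ has $I\in x$ and $J\in x'$. Call an overlap *coincident* if $\Phi^nI$ and $\Phi^nJ$ share a tile for some $n\geq 0$, and hence for all larger $n$.

In [BD], GCC is stated for unit segments in $\mathbb R^d$ whose vertices are congruent modulo $\mathbb Z^d$. Projecting by $\langle\omega,\cdot\rangle$ gives the following form, which is all that we use.

**(GCC)** An overlap is coincident whenever the left endpoints of its tiles differ by an integer combination of tile lengths.

The next lemma does not assume GCC.

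**Lemma 3.** *(a) Only finitely many overlaps occur in pairs $x,x'\in X$ that share a vertex.*

*(b) Proximal tilings share a tile.*

*Proof.* Let $\pi$ be the projection onto $\omega^\perp$ along the expanding eigenline. Every allowed word $u$ is a concatenation of words $\varphi^j(w)$, with $w$ of bounded length and each $j$ used at most twice. The vectors $\pi[\varphi^j(w)]=A^j\pi[w]$ decay geometrically in $j$, so $\pi[u]$ is uniformly bounded.

Let $\Gamma$ be the set of numbers $\langle\omega,k\rangle$ with $k=\pm[u]\pm[v]$, where $u,v$ are allowed or empty. Since $\pi k$ is bounded, a bound on $|\langle\omega,k\rangle|$ leaves only finitely many $k\in\mathbb Z^d$. So $\Gamma$ is locally finite.

For any $x,x'\in X$, two elements of $V(x')-V(x)$ differ by an element of $\Gamma$. Thus $V(x')-V(x)$ is locally finite, and it is contained in $\Gamma$ if it contains $0$. This proves (a).

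If $x,x'$ are proximal, there are tiles $I\in x$ and $I+\delta\in x'$ with $|\delta|$ arbitrarily small. As $\delta\in V(x')-V(x)$, a sufficiently small $\delta$ is zero. This proves (b). ∎

Assume GCC for the rest of this section.

**Lemma 4.** *There are $N$ and $R$ such that, whenever $x,x'\in X$ share a vertex, $\Phi^Nx$ and $\Phi^Nx'$ share a tile in every closed interval of length $R$.*

*Proof.* By GCC the finitely many overlaps in Lemma 3(a) are coincident, and one exponent $N$ serves for all of them. Every closed interval of length $2\max\ell$ contains $I\cap J$ for some overlap $(I,J)$ of $(x,x')$. Take $R=2\lambda^N\max\ell$. ∎

**Lemma 5.** *For $x,x'\in X$ the following are equivalent:*

1. *$x$ and $x'$ are proximal;*
2. *for every $n\ge0$, $\Phi^{-n}x$ and $\Phi^{-n}x'$ share a vertex;*
3. *for every $n\ge0$, $\Phi^{-n}x$ and $\Phi^{-n}x'$ share a tile in every closed interval of length $R$.*

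*Proof.* The map $\Phi^{-1}$ preserves proximality, so Lemma 3(b) gives 1 ⇒ 2. Lemma 4, applied at level $n+N$, gives 2 ⇒ 3. If 3 holds, then for each $n$ the tilings $x,x'$ share a patch of the form $\Phi^nI$. These patches are arbitrarily long, so 1 holds. ∎

### Balanced pairs

We recall the definitions from [BD]. A *balanced pair* is a pair $(u,v)$ of nonempty allowed words with $[u]=[v]$. Draw it as two rows of tiles over one interval. Cutting at all common vertices factors it uniquely into *irreducible* balanced pairs.

An irreducible pair is *essential* if, for every $n\geq 1$, it is a factor of $(\varphi^n(u),\varphi^n(v))$ for some irreducible pair $(u,v)$. The substitution $\varphi_{EBP}$ sends an essential pair $(u,v)$ to the factorization of $(\varphi(u),\varphi(v))$, whose factors are again essential. The prototile for $(u,v)$ has the geometric length of $u$.

Let $W$ be the space of tilings by essential pairs whose two rows both lie in $X$. Inflation and substitution $\Phi_{EBP}:W\to W$ acts on each row as $\Phi$. The tiling space is its eventual range,
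$$\mathcal T_{\varphi_{EBP}}=\bigcap_{n\ge0}\Phi_{EBP}^n(W).$$

*Proof of Theorem B.* An essential pair is a factor of $(\varphi^N(u),\varphi^N(v))$ for some balanced pair $(u,v)$. Extend the rows $u,v$ to tilings in $X$. These share a vertex, so by Lemma 4 the essential pair has length at most $R$. Hence the alphabet is finite and $W$ is compact.

The map $W\to X\times X$ that reads off the two rows is continuous. It is injective, because cutting the rows at their common vertices recovers the tiling. So it is an embedding, and we regard $W$ as a subspace of $X\times X$. Then $\mathcal T_{\varphi_{EBP}}$ consists of the pairs $(x,x')$ such that $(\Phi^{-n}x,\Phi^{-n}x')\in W$ for all $n\geq0$. These pairs are proximal by Lemma 5.

Conversely, let $x,x'$ be proximal. By Lemma 5, each pair $(\Phi^{-n}x,\Phi^{-n}x')$ is cut by its common vertices into finite irreducible pairs. For every $k$, each piece at level $n$ is a factor of the $\varphi^k$-image of a piece at level $n+k$. So all the pieces are essential, and $(x,x')\in\mathcal T_{\varphi_{EBP}}$. ∎

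This completes the proof of the Barge–Diamond theorem.

## 6. Two complements

### 6.1. The definition by allowed words

Keep the hypotheses of Theorem B. Let $\mathcal T^\circ_\varphi$ consist of the tilings by essential pairs in which every finite word occurs in some $\varphi_{EBP}^n(e)$, with $e$ a single letter.

**Proposition 6.** *We have $\Delta\subset\mathcal T_\varphi^\circ\subset\mathcal T^P_\varphi$. Every point of $\mathcal T^P_\varphi\setminus\mathcal T_\varphi^\circ$ is a translate of a pair of distinct $\varphi$-periodic bi-infinite words. In particular, if $\varphi$ is proper (has just one such word), then $\mathcal T^\circ_\varphi=\mathcal T_{\varphi_{EBP}}$.*

*Proof.* The trivial pairs $(i,i)$ give $\Delta\subset\mathcal T^\circ_\varphi$.

Large patches of a point of $\mathcal T^\circ_\varphi$ occur in pairs $(\Phi^nz,\Phi^nz')$, where $z,z'$ share a vertex and $n$ is large. By Lemma 4, once $n\ge N+k$, such a pair shares a patch $\Phi^kI$ in every closed interval of length $\lambda^kR$. So the two rows of the point are proximal.

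Now let $(x,x')\in\mathcal T^P_\varphi$. The closed sets
$$V_n=\lambda^n\big(V(\Phi^{-n}x)\cap V(\Phi^{-n}x')\big)$$
decrease with $n$. Between consecutive points of $V_n$ lies a word $\varphi^n_{EBP}(e)$. If $\bigcap V_n=\emptyset$, every compact interval misses some $V_n$, so $(x,x')\in\mathcal T^\circ_\varphi$. Otherwise, after a translation, $x$ and $x'$ lie in $\bigcap_n\Phi^nX_0$, the finite set of $\varphi$-periodic words. ∎

These finitely many orbits cannot be left out of the theorem. Consider
$$\varphi:\ 1\mapsto12,\ 2\mapsto1,\qquad\qquad\psi:\ 1\mapsto112,\ 2\mapsto12 .$$
Since $\psi(i)1=1\varphi^2(i)$, both generate the Fibonacci tiling space, which has pure discrete spectrum. Both are strong Pisot. Both satisfy the no cycle condition, because all images begin with $1$. Put $p=(12,21)$ and $\bar p=(21,12)$, and write $i$ for $(i,i)$.

Two Fibonacci factors with the same number of letters differ by at most one in their numbers of $1$s. So, up to exchanging rows, a nontrivial irreducible pair has the form $(1w2,2w1)$. Its image under $\varphi^2$ is $(12\,1z,\ 12\,z1)$, where $z=\varphi^2(w2)$. Since $z$ does not contain $22$, this image factors into trivial pairs and copies of $p$.

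Thus the only nontrivial essential pairs for $\varphi$ are $p$ and $\bar p$, with $p\mapsto1\bar p$ and $\bar p\mapsto1p$. A nontrivial letter can occur only at the end of $\varphi_{EBP}^n(e)$, so $\mathcal T^\circ_\varphi=\Delta$. In this space every path component is dense.

However, $\psi_{EBP}(p)=1\,p\,1\,2$, so $\mathcal T^\circ_\psi$ strictly contains $\Delta$. By §4 it has a path component that is not dense. Hence $\mathcal T^\circ_\varphi\not\simeq\mathcal T^\circ_\psi$, although $\mathcal T_\varphi=\mathcal T_\psi$.

### 6.2. Closedness of proximality

The same lemmas give the other equivalence announced in the abstract of [BD]. The proofs in [BD, §5] and [BKe] pass through finite coverings of an equicontinuous factor, which we avoid.

We use Solomyak's overlap criterion [S1; see also LMS]. For strong Pisot $\varphi$, it says that the flow has pure discrete spectrum provided that, whenever $x$ and $x-t$ share a tile, all overlaps of $(x,x-t)$ are coincident.

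**Theorem C** (Barge–Diamond). *For strong Pisot $\varphi$, the flow has pure discrete spectrum if and only if $\mathcal T^P_\varphi$ is closed in $X\times X$.*

*Proof.* Pure discrete spectrum gives GCC, and then $\mathcal T^P_\varphi$ is compact by Theorem B.

Conversely, suppose the spectrum is not pure discrete. By the criterion, some pair $x,x'$ shares a tile and has an overlap that is not coincident. All pairs considered below have their overlaps in the finite set of Lemma 3(a). Consequently, if a limit pair shares a tile, then the approximating pairs eventually share a nearby tile.

Let $F$ be the closure of the union of the intervals $\lambda^{-n}I$, where $n\geq0$ and $I$ is a common tile of $\Phi^nx$ and $\Phi^nx'$. Then $F$ is neither empty nor all of $\mathbb R$. After translating, and exchanging left and right if necessary, we may assume that $0\in F$ and $F\cap(-\varepsilon,0)=\emptyset$.

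The intervals defining $F$ meet $(0,\delta)$ for every $\delta>0$. So for every $n$ the overlap of $(\Phi^nx,\Phi^nx')$ immediately to the right of $0$ is coincident. As there are finitely many overlaps, $\Phi^nx$ and $\Phi^nx'$ share a tile in one fixed bounded interval for all large $n$.

Let $(y,y')$ be a subsequential limit of $(\Phi^nx,\Phi^nx')$. Then $\Phi^{-k}y$ and $\Phi^{-k}y'$ share a tile for every $k\geq 0$, so $y$ and $y'$ are proximal. But they share no tile in $(-\infty,0)$, because $\Phi^nx$ and $\Phi^nx'$ share none in $(-\lambda^n\varepsilon,0)$.

A subsequential limit of the proximal pairs $(y+t,y'+t)$, as $t\to\infty$, therefore shares no tile at all. By Lemma 3(b) it is not proximal. So $\mathcal T^P_\varphi$ is not closed. ∎
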